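\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\gtp}{\operatorname{ga-tp}}
\newcommand{\gS}{\operatorname{ga-S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\EM}{EM}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bt}{\bar{t}}

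\title[Categorical AECs without towers]{A short proof of the structure theorem for categorical abstract elementary classes with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of VanDieren and Vasey on categorical abstract elementary classes, in the sharper form later reached by Vasey.

\begin{theorem}\label{main}
Let $\K$ be an abstract elementary class with amalgamation and no maximal models, categorical in $\lambda > \LS(\K)$.
\begin{enumerate}
\item\label{main-1} If $\LS(\K) \le \mu < \lambda$ and $M_0 \in \K_\mu$, then any two limit models over $M_0$ are isomorphic over $M_0$.
\item\label{main-2} The model of size $\lambda$ is saturated.
\item\label{main-3} If $\beth_{(2^{\LS(\K)})^+} \le \mu < \lambda$, then the saturated models of size $\mu$ carry a type-full good $\mu$-frame.
\end{enumerate}
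\end{theorem}

The proof needs neither towers nor the symmetry property of splitting. We obtain saturation first, by working inside an Ehrenfeucht--Mostowski model. Uniqueness of limit models then comes from filtering one linear order in two ways.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Work on Shelah's categoricity conjecture has long been tied to the question of how much first-order structure theory survives in a categorical abstract elementary class (AEC).\footnote{A proof of the eventual form of the conjecture has been announced in \cite{oai}. We have seen only its abstract and make no use of it.} Suppose that $\K$ has amalgamation and no maximal models and is categorical in $\lambda > \LS(\K)$. When $\lambda$ is regular, stability below $\lambda$ shows that the model of size $\lambda$ is saturated, and much of \cite{sh394} builds on such saturation. VanDieren and Vasey showed that the size of $\lambda$ can make up for a small cofinality. Write $h(\mu) := \beth_{(2^\mu)^+}$ and $H_1 := h(\LS(\K))$.

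\begin{fact}[\cite{vv15}, see also \cite{vv17}]\label{vv-fact}
With $\K$ and $\lambda$ as above, suppose that $\mu \ge \LS(\K)$ and $\lambda \ge h(\mu)$. Then limit models of size $\mu$ are unique over their base. If $\mu > \LS(\K)$, the model of size $\lambda$ is $\mu$-saturated. If $\mu \ge H_1$ and $\lambda \ge h(\mu^+)$, the saturated models of size $\mu$ carry a type-full good $\mu$-frame.
\end{fact}

Vasey \cite{vas17} later reduced the requirement on $\lambda$ to $\lambda > \mu$. The result is Theorem \ref{main}, which contains Fact \ref{vv-fact}. What is new here is the proof.

The existing proof has the following stages.
\begin{enumerate}
\item[(a)] Categoricity implies superstability. This is the Shelah--Villaveces theorem, proved with club guessing in \cite{shvi, bgvv}.
\item[(b)] If splitting is not symmetric, there is an order property \cite{vv15, vv17}. It is refuted by a Hanf number argument or, in \cite{vas17}, by extracting strict indiscernibles.
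\item[(c)] Symmetry makes reduced towers continuous \cite{van-sym}. With the theory of relatively full towers, this gives uniqueness of limit models \cite{gvv}.
\item[(d)] Uniqueness of limit models implies that unions of saturated models are saturated \cite{van-sat}, and saturation in $\lambda$ follows.
\item[(e)] The frame is assembled from weak tameness \cite{sh394}, the construction of \cite{vas16}, and a comparison of several forms of symmetry \cite{vv17}.
\end{enumerate}
Stage (c) was streamlined in \cite{vas19} and extended in \cite{bm, beard}, but these treatments still rest on towers.

We reverse the order of (c) and (d), and the towers disappear. The starting point is that, by stability, an index of a term in an Ehrenfeucht--Mostowski (EM) model can be moved past a set of other indices without changing the type of the term over the model they generate (Lemma \ref{slide}). It follows quickly that small pieces of a nonsplitting type are realized in every sufficiently saturated model containing its base (Lemma \ref{coheir}). One application of Fodor's lemma replaces stage (a) (Lemma \ref{local}). Together these give the theorem on unions, and hence saturation in $\lambda$. After that, an explicit EM model is a limit of two prescribed lengths at once (Theorem \ref{limit}). Lemma \ref{coheir} also yields the symmetry axiom of the frame.

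None of the results in (a)--(e) is assumed. We quote only textbook material: the monster model, uniqueness of saturated models, the presentation theorem, EM models, Morley's omitting types theorem, and the AEC generated by a class of models of one size. Towers do remain useful elsewhere, since they apply to superstable classes that are not categorical.

\begin{remark}
Several ideas are borrowed. The count of types in Lemma \ref{slide} is the classical derivation of instability from order. Refuting a short order property in a well-ordered EM model is the strategy of \cite{vas17}, based on \cite[Claim 4.15]{sh394}. The alternating construction in Lemma \ref{coheir} is of the kind Shelah used to prove symmetry of forking; compare \cite{bgkv, vv15}. Theorem \ref{union} follows the outline of Harnik's first-order argument \cite{harnik}, adapted to tame AECs in \cite{bv}. In Lemma \ref{local}, copying a type along a stationary set and pressing down is due to Shelah and Villaveces \cite[Theorem 2.2.1]{shvi}; we shorten their proof by realizing stationarily many of the copies at once. Shelah presented limit models as EM models in \cite[\S 6]{sh394} (see also \cite[Chapter 10]{baldwin}), and the use of a two-dimensional array goes back to \cite{shvi, gvv}. Lemma \ref{tame} and its method are Shelah's. The forking relation of Section \ref{frame-sec} and the verification of its easier properties follow \cite{vas16, van06}.
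\end{remark}

\section{Background}

The following is in force from now on.

\begin{hypothesis}
$\K$ is an AEC with amalgamation and no maximal models, categorical in $\lambda > \LS(\K)$. The letter $\nu$ denotes a cardinal with $\LS(\K) \le \nu < \lambda$.
\end{hypothesis}

Everything in this section is standard. Every model has an extension or a submodel of size $\lambda$, so categoricity and amalgamation give joint embedding. We therefore work in a monster model $\C$. We write $\ba \equiv_A \bb$ if some automorphism of $\C$ fixing $A$ pointwise sends $\ba$ to $\bb$, and omit $A$ when it is empty. Types are Galois types, that is, classes of these relations, and $\gS(M)$ is the set of types of elements over $M$. A model $N$ is \emph{$\kappa$-saturated} if it realizes all types over its submodels of size less than $\kappa$, and \emph{saturated} if this holds for $\kappa = \|N\|$.

\begin{fact}[EM models, see \cite{baldwin}]
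There is a vocabulary of size at most $\LS(\K)$ and, for each infinite linear order $I$, a structure in that vocabulary generated by $I$, with the following properties. The quantifier-free type of an increasing tuple from $I$ depends only on its length, and not on $I$. The reduct $\EM(I)$ to the vocabulary of $\K$ is a member of $\K$ of size $|I| + \LS(\K)$. Each order embedding $f : I \to J$ induces a $\K$-embedding $\EM(I) \to \EM(J)$, given on terms by $\rho(\bt) \mapsto \rho(f(\bt))$.
\end{fact}

To speak of types in $\EM(I)$ we embed it in $\C$. Terms are always applied to increasing tuples. We will use three consequences.
\begin{enumerate}
\item[(E1)] If $\bs$ and $\bt$ have the same order type over $u \subseteq I$, then $\rho(\bs) \equiv_{\EM(u)} \rho(\bt)$.
\item[(E2)] By categoricity, any subset of $\C$ of size at most $\lambda$ lies in a copy of $\EM(\lambda)$.
\item[(E3)] $\K$ is \emph{stable in $\nu$}: $|\gS(M)| \le \nu$ for $M \in \K_\nu$.
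\end{enumerate}
For (E3), suppose otherwise and place $M$ and realizations of $\nu^+$ types in $\EM(\lambda)$. Then $M \le \EM(u)$ for some $u \subseteq \lambda$ of size $\nu$. Finite tuples of ordinals have only $\nu$ order types over $u$, which contradicts (E1).

\begin{definition}
For $M \le N$ in $\K_\nu$, $N$ is \emph{universal over $M$} if every extension of $M$ of size $\nu$ embeds into $N$ over $M$. A \emph{universal chain} in $\K_\nu$ is an increasing chain $\seq{M_i : i < \delta}$ of limit length with each $M_{i+1}$ universal over $M_i$. If the chain is also continuous and $\delta < \nu^+$, its union is a \emph{$(\nu, \delta)$-limit model over $M_0$}, or just a \emph{limit model over $M_0$}.
\end{definition}

\begin{fact}[{See \cite[II.1.14, II.1.16]{shbook} and \cite[1.3.6]{shvi}}]\label{basic} \
\begin{enumerate}
\item\label{b-univ} If $\seq{M_i : i \le \nu}$ is increasing and continuous in $\K_\nu$ and each $M_{i+1}$ realizes all types over $M_i$, then $M_\nu$ is universal over $M_0$. So by stability every model in $\K_\nu$ has a universal extension.
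\item\label{b-hom} If $N$ is $\nu^+$-saturated, $M \le N$ has size $\nu$, and $|X| \le \nu^+$, then $X \subseteq f[N]$ for some $f \in \Aut_M(\C)$. In particular, some submodel of $N$ is universal over $M$.
\item\label{b-sat} Two saturated models of the same size $\mu > \LS(\K)$ are isomorphic, over any given common submodel of size less than $\mu$.
\item\label{b-bf} If $\seq{M_i : i < \delta}$ and $\seq{N_i : i < \delta}$ are universal chains in $\K_\nu$ with $M_0 = N_0$, there is $g : \bigcup_i M_i \cong_{M_0} \bigcup_i N_i$ with $N_i \le g[M_{i+1}]$ for all $i$.
\end{enumerate}
\end{fact}
\begin{proof}
For (\ref{b-univ}), let $\{c_i : i < \nu\}$ enumerate an extension of $M_0$. Starting from the identity, build increasing continuous embeddings $f_i : M_i \to \C$ with $c_i \in f_{i+1}[M_{i+1}]$. This can be done because $M_{i+1}$ realizes the preimage of $\gtp(c_i / f_i[M_i])$. Then $f_\nu^{-1}$ gives the required embedding. For (\ref{b-hom}), do the same with a chain of length $\nu^+$ inside $N$. Part (\ref{b-sat}) is the usual back and forth.

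For (\ref{b-bf}), build increasing continuous isomorphisms $g_i$ from a submodel of $M_i$ onto a submodel of $N_i$, starting from the identity on $M_0$. By amalgamation and universality, $g_i$ extends to an embedding $M_i \to N_{i+1}$, whose inverse extends to an embedding $N_{i+1} \to M_{i+1}$. Let $g_{i+1}$ be the inverse of this last map.
\end{proof}

We use the version of splitting \cite[Definition 3.2]{sh394} in which the witnesses are sequences.

\begin{definition}
Let $M \le N$ with $M \in \K_\nu$. The type $\gtp(a/N)$ \emph{$\nu$-splits over $M$} if there are sequences $\bb, \bc$ in $N$ of length at most $\nu$ such that $\bb \equiv_M \bc$ and $a\bb \not\equiv a\bc$.
\end{definition}

Nonsplitting persists when $M$ grows or $N$ shrinks. If the type does not split, then $\bb \equiv_M \bc$ even implies $a\bb \equiv_M a\bc$, since an enumeration of $M$ can be added to both sequences.

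\begin{fact}[{\cite[Claim 3.3]{sh394}}]\label{ns}
If $\|N\| \ge \nu$ and $p \in \gS(N)$, there is $M \le N$ of size $\nu$ over which $p$ does not $\nu$-split.
\end{fact}
\begin{proof}
Suppose not. Let $a$ realize $p$, and let $\kappa \le \nu$ be least with $2^\kappa > \nu$. Build an increasing continuous chain $\seq{M_i : i \le \kappa}$ of submodels of $N$ of size $\nu$, with $\bb_i, \bc_i$ in $M_{i+1}$ witnessing splitting over $M_i$. Let $f_i \in \Aut_{M_i}(\C)$ send $\bb_i$ to $\bc_i$.

Define automorphisms $g_\eta$ for $\eta \in {}^{i}2$, $i \le \kappa$, starting from the identity. Put $g_{\eta 0} := g_\eta$ and $g_{\eta 1} := g_\eta f_i$, and at a limit $i$ let $g_\eta$ extend $\bigcup_{j < i} (g_{\eta \rest j} \rest M_j)$. Let $\bd_\eta := g_\eta(\bc_i)$ for $i < \kappa$. If $\xi, \zeta \in {}^\kappa 2$ extend $\eta 0$ and $\eta 1$ respectively, then
\[ g_\xi(a) \bd_\eta \equiv a \bc_i \not\equiv a \bb_i \equiv g_\zeta(a) \bd_\eta. \]
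So there are $2^\kappa$ types over a model of size $\nu$ containing all the $\bd_\eta$, contradicting (E3).
\end{proof}

\section{Saturated unions from no order property}

This section proves that $\nu^+$-saturation is preserved by unions of chains whenever $\nu^+ < \lambda$. We begin by strengthening (E1).

\begin{lemma}\label{slide}
Let $u \subseteq I$ have size $\nu$, and let $\bs, \bt$ be increasing $n$-tuples from $I$. Suppose that for each $\ell$, either $s_\ell = t_\ell$, or else $s_\ell < t_\ell$ and neither is in $u$. Then $\rho(\bs) \equiv_{\EM(u)} \rho(\bt)$ for every $n$-ary term $\rho$.
\end{lemma}
\begin{proof}
All the tuples $(s_1, \ldots, s_\ell, t_{\ell+1}, \ldots, t_n)$ are increasing, so we may assume that $\bs$ and $\bt$ differ in just one place, with entries $s < t$. The other entries lie outside $[s,t]$. Add them to $u$ and drop them from the notation. Write $u = u^- + v + u^+$, where $u^- < s < v < t < u^+$, and suppose that $\rho(s) \not\equiv_{\EM(u)} \rho(t)$.

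Let $\kappa$ be least with $2^\kappa > \nu$. Order $J := {}^\kappa 2$ lexicographically, and let $D$ consist of the sequences that are eventually $1$. Then $|D| \le \nu < |J|$, and for $j < k$ in $J$ there is $d \in D$ with $j \le d < k$. Form the linear order
\[ u^- + \sum_{j \in J} \bigl(\{x_j\} + v_j\bigr) + u^+, \]
where each $v_j$ is a copy of $v$. If $j \le d < k$, the suborder $u^- + \{x_j\} + v_d + \{x_k\} + u^+$ is a copy of $u \cup \{s,t\}$. Hence $\rho(x_j)$ and $\rho(x_k)$ have different types over $\EM(u^- + v_d + u^+)$. The elements $\rho(x_j)$ thus have pairwise different types over $\EM(u^- + \sum_{d \in D} v_d + u^+)$, a model of size $\nu$. This contradicts (E3).
\end{proof}

The next statement is the failure of the order property, in the form we need.

\begin{lemma}\label{no-order}
Assume $\nu^+ < \lambda$. For $i < \nu^{++}$, let $a_i$ be an element and $\bb_i$ a sequence of length at most $\nu$. Then $a_i \bb_j \equiv a_k \bb_j$ for some $i < j < k$.
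\end{lemma}
\begin{proof}
By (E2), we may assume that everything lies in $\EM(\lambda)$. There is $W \subseteq \nu^{++}$ of size $\nu^{++}$ and a single term $\rho$ such that $a_i = \rho(\bt_i)$ for $i \in W$. A sequence of ordinals of regular length has a constant or strictly increasing subsequence of the same length. So, after shrinking $W$ finitely many times, each coordinate of $\bt_i$ is constant or strictly increasing in $i \in W$.

Choose $j < \nu^{++}$ with $|W \cap j| = \nu^+$, and $u \subseteq \lambda$ of size $\nu$ with $\bb_j$ in $\EM(u)$. For at most $\nu$ indices $i \in W$ does a nonconstant coordinate of $\bt_i$ belong to $u$. Pick $i, k \in W$ outside this set with $i < j < k$, and apply Lemma \ref{slide} to $\bt_i$ and $\bt_k$.
\end{proof}

It follows that nonsplitting types behave like coheirs.

\begin{lemma}\label{coheir}
Assume $\nu^+ < \lambda$. Let $N$ and $P$ be $\nu^+$-saturated extensions of $M \in \K_\nu$, and suppose that $\gtp(a/P)$ does not $\nu$-split over $M$. Then for every sequence $\bb$ in $P$ of length at most $\nu$ there is $a' \in N$ with $a' \bb \equiv a \bb$.
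\end{lemma}
\begin{proof}
By induction on $i < \nu^{++}$, choose $f_i$ and then $g_i$ in $\Aut_M(\C)$ so that, with $\bb_i := f_i(\bb)$ and $a_i := g_i(a)$:
\begin{enumerate}
\item $f_i[N]$ contains $a_j$ for all $j < i$;
\item $g_i[P]$ contains $\bb_j$ for all $j \le i$.
\end{enumerate}
Fact \ref{basic}(\ref{b-hom}) provides these maps. Take $i < j < k$ as in Lemma \ref{no-order}, and let $a' := f_j^{-1}(a_i) \in N$. Then
\[ a' \bb \equiv a_i \bb_j \equiv a_k \bb_j \equiv a\, g_k^{-1}(\bb_j) \equiv a \bb. \]
The last step holds by nonsplitting, since $g_k^{-1}(\bb_j)$ lies in $P$ and is conjugate to $\bb$ over $M$.
\end{proof}

To apply this to a chain, we need the base $M$ to occur before the end of the chain. The following form of the Shelah--Villaveces theorem provides that.

\begin{lemma}\label{local}
Let $\theta \le \nu$ be regular, let $\seq{M_i : i < \theta}$ be a universal chain in $\K_\nu$ with union $M$, and let $p \in \gS(M)$. Then there are a $\nu^+$-saturated $P \ge M$, an extension $q \in \gS(P)$ of $p$, and $i < \theta$ such that $q$ does not $\nu$-split over $M_i$.
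\end{lemma}
\begin{proof}
Let $\seq{P_\alpha : \alpha < \nu^+}$ be a continuous universal chain in $\K_\nu$ with $P_0 = M_0$. Its union $P^*$ is $\nu^+$-saturated, and by (E2) we may assume $P^* \le \EM(\lambda)$. Choose an increasing continuous sequence of sets $u_\alpha \subseteq \lambda$ of size $\nu$ with $P_\alpha \le \EM(u_\alpha)$.

Let $\delta < \nu^+$ have cofinality $\theta$. Applying Fact \ref{basic}(\ref{b-bf}) to a cofinal subchain of $\seq{P_\alpha : \alpha < \delta}$, we get $g_\delta : M \cong P_\delta$ such that each $P_\alpha$ with $\alpha < \delta$ lies in some $g_\delta[M_i]$. Let $\rho_\delta(\bt^\delta) \in P^*$ realize $g_\delta(p)$. For each coordinate $\ell$, put
\[ r^\delta_\ell := \min \{ r \in u_\delta \cup \{\lambda\} : r \ge t^\delta_\ell \}. \]
These finitely many ordinals belong to $u_\alpha \cup \{\lambda\}$ for some $\alpha < \delta$. By Fodor's lemma one $\alpha$ serves for stationarily many $\delta$. Since $|u_\alpha| = \nu$, there is then a stationary set $S$ on which the term $\rho_\delta = \rho$, the ordinals $r^\delta_\ell = r_\ell$, and the set $F := \{\ell : t^\delta_\ell = r_\ell\}$ are all constant.

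Define an increasing tuple $\bt$ in a linear order $I \supseteq \lambda$ as follows. For $\ell \in F$, let $t_\ell := r_\ell$. For $\ell \notin F$, let $t_\ell$ be a new point lying above exactly those ordinals that are less than $r_\ell$. New points in the same cut are ordered by their subscripts. For every $\delta \in S$, the tuples $\bt$ and $\bt^\delta$ have the same order type over $u_\delta$. Embed $\EM(I)$ in $\C$ over $\EM(\lambda)$. By (E1), the single element $a := \rho(\bt)$ realizes $g_\delta(p)$ for all $\delta \in S$.

By Fact \ref{ns}, $\gtp(a/P^*)$ does not $\nu$-split over some $P_\beta$. Choose $\delta \in S$ above $\beta$, and $i < \theta$ with $P_\beta \le g_\delta[M_i]$. Extend $g_\delta$ to $g \in \Aut(\C)$. Then $P := g^{-1}[P^*]$ and $q := \gtp(g^{-1}(a)/P)$ satisfy the conclusion.
\end{proof}

\begin{theorem}\label{union}
If $\nu^+ < \lambda$, the union of an increasing chain of $\nu^+$-saturated models is $\nu^+$-saturated.
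\end{theorem}
\begin{proof}
We may assume that the chain is $\seq{N_i : i < \theta}$ with $\theta$ regular, and that $\theta \le \nu$, as the other case is immediate. Let $M^-$ be a submodel of the union of size at most $\nu$, and let $p^- \in \gS(M^-)$. By Fact \ref{basic}(\ref{b-hom}), there is a universal chain $\seq{M_i : i < \theta}$ in $\K_\nu$ with $M^- \cap N_i \subseteq M_i \le N_i$. Its union $M$ contains $M^-$. Extend $p^-$ to $p \in \gS(M)$ and take $P, q, i$ from Lemma \ref{local}. Lemma \ref{coheir}, applied to the extensions $N_i$ and $P$ of $M_i$ and to an enumeration of $M$, shows that $N_i$ realizes $p$.
\end{proof}

\section{Saturation and limit models}

We can now prove the first two parts of Theorem \ref{main}, beginning with (\ref{main-2}).

\begin{theorem}\label{sat}
The model of size $\lambda$ is saturated.
\end{theorem}
\begin{proof}
By categoricity it suffices to find, for each $\nu$, some $\nu^+$-saturated model of size $\lambda$. Every model of size $\kappa \in [\nu, \lambda)$ has a proper $\nu^+$-saturated extension of size $\kappa + \nu^+$, namely the union of a universal chain of length $\nu^+$ in $\K_\kappa$. This settles the case $\lambda = \nu^+$. If $\nu^+ < \lambda$, it gives a strictly increasing chain $\seq{N_i : i < \lambda}$ of $\nu^+$-saturated models with $\|N_i\| = \nu^+ + |i|$. The union has size $\lambda$ and is $\nu^+$-saturated by Theorem \ref{union}.
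\end{proof}

Since this applies to $\EM(I)$ for \emph{every} order $I$ of size $\lambda$, types can be realized in whichever cut we choose.

\begin{lemma}\label{cut}
Let $u \subseteq I$ with $\aleph_0 \le |u| < \lambda$. If some cut of $u$ contains infinitely many points of $I \setminus u$, then $\EM(I)$ realizes every type of a finite tuple over $\EM(u)$.
\end{lemma}
\begin{proof}
Let $J$ be $u$ with a copy of $\lambda$ inserted in that cut. By Theorem \ref{sat} and Fact \ref{basic}(\ref{b-hom}), the type is realized in $\EM(J)$, hence in $\EM(u \cup w)$ for a finite $w \subseteq J$. The order $u \cup w$ embeds into $I$ over $u$.
\end{proof}

Part (\ref{main-1}) of Theorem \ref{main} follows.

\begin{theorem}\label{limit}
Let $\LS(\K) \le \mu < \lambda$. If $M_\ell$ is a $(\mu, \delta_\ell)$-limit model over $M_0$ for $\ell = 1,2$, then $M_1 \cong_{M_0} M_2$.
\end{theorem}
\begin{proof}
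By (E2), we may assume $M_0 \le \EM(u)$ with $|u| = \mu$. Let
\[ I := u + (\delta_1 \times \delta_2 \times \mu \times \omega), \]
with the product ordered lexicographically. We show that $M_\ell \cong_{M_0} \EM(I)$ for both values of $\ell$.

Fix $\ell$. For $i < \delta_\ell$, let $I_i$ consist of $u$ and the quadruples whose $\ell$th coordinate is less than $i$. Then $I_{i+1} \setminus I_i$ includes a set $\{\alpha\} \times \{\beta\} \times \mu \times \omega$. This set consists of $\mu$ copies of $\omega$, each convex in $I$. Add these copies to $I_i$ one at a time. By Lemma \ref{cut}, each step realizes all types over the EM model built so far. So $\EM(I_{i+1})$ is universal over $\EM(I_i)$ by Fact \ref{basic}(\ref{b-univ}).

Thus $\seq{\EM(I_i) : i < \delta_\ell}$ is a universal chain with union $\EM(I)$. By amalgamation it stays universal when its first term is replaced by $M_0$. Now apply Fact \ref{basic}(\ref{b-bf}).
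\end{proof}

We record what the next section needs about saturated models below $\lambda$.

\begin{corollary}\label{sat-class}
Let $\LS(\K) < \mu < \lambda$.
\begin{enumerate}
\item If $|I| = \mu$ and $I$ contains a copy of the ordinal $\mu$, then $\EM(I)$ is saturated.
\item Every model of size $\mu$ has a saturated extension of size $\mu$.
\item The saturated models of size $\mu$ are closed under unions of increasing chains of length less than $\mu^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $u \subseteq I$ is infinite and $|u| < \mu$, a well-ordered subset of $I$ meets at most $|u|$ cuts of $u$. So some cut contains infinitely many points of the copy of $\mu$, and Lemma \ref{cut} gives (1). By (E2), a model of size $\mu$ embeds in $\EM(I)$ for some $I \subseteq \lambda$ of size $\mu$, so (2) follows from (1). For (3), apply Theorem \ref{union} to each $\nu < \mu$.
\end{proof}

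\section{Weak tameness and good frames}\label{frame-sec}

Good frames are defined in \cite[II.2.1]{shbook}. A frame is \emph{type-full} when its basic types are all the nonalgebraic types, and the definition then reads as follows.\footnote{Shelah also lists density of basic types, existence of a superlimit, and nonforking amalgamation. The first is trivial for a type-full frame. The second holds here because the saturated model is superlimit, by Corollary \ref{sat-class}. The third is a formal consequence of the axioms given; see \cite[\S II.2]{shbook}.}

\begin{definition}
Consider the models of size $\mu$ in an AEC with L\"owenheim--Skolem number at most $\mu$. Suppose this class is nonempty, is stable in $\mu$, and has amalgamation, joint embedding and no maximal models. A \emph{type-full good $\mu$-frame} on it is an isomorphism-invariant relation ``$p$ does not fork over $M$'', for $M \le N$ in the class and nonalgebraic $p \in \gS(N)$, with the properties below. All models mentioned belong to the class.
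\begin{itemize}
\item \emph{Monotonicity.} If $p$ does not fork over $M$ and $M \le M' \le N' \le N$, then $p \rest N'$ does not fork over $M'$.
\item \emph{Extension and uniqueness.} Each nonalgebraic type over $M$ has exactly one nonalgebraic extension to $N$ that does not fork over $M$.
\item \emph{Transitivity.} If $M \le M' \le N$, $p$ does not fork over $M'$, and $p \rest M'$ does not fork over $M$, then $p$ does not fork over $M$.
\item \emph{Local character.} If $\delta < \mu^+$ is a limit ordinal and $\seq{M_i : i \le \delta}$ is increasing and continuous, each nonalgebraic $p \in \gS(M_\delta)$ does not fork over some $M_i$ with $i < \delta$.
\item \emph{Continuity.} For such a chain and $p \in \gS(M_\delta)$, if each $p \rest M_i$ with $i < \delta$ is nonalgebraic and does not fork over $M_0$, then the same holds of $p$.
\item \emph{Symmetry.} If $M \le M_1$, $a \in M_1 \setminus M$, and $\gtp(b/M_1)$ does not fork over $M$, then there is $M_2 \ge M$ containing $b$ such that $\gtp(a/M_2)$ does not fork over $M$.
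\end{itemize}
\end{definition}

The construction uses Shelah's theorem that saturation in $\lambda$ implies weak tameness (\cite[Main Claim II.2.3]{sh394}, \cite[Theorem 11.15]{baldwin}). We need it for pairs as well as elements, so we include a proof. It rests on two classical results.

\begin{fact}[{See \cite[Chapter 4 and Appendix A]{baldwin}}]\label{morley} \
\begin{enumerate}
\item\label{pres} (Shelah's presentation theorem.) In an expanded vocabulary of size at most $\LS(\K)$ there are a first-order theory and a set of types such that $M \le N$ holds in $\K$ exactly when $M$ and $N$ have expansions $M' \subseteq N'$ that satisfy the theory and omit the types.
\item\label{omit} (Morley's omitting types theorem \cite{morley}.) Let $T$ be a theory and $\Gamma$ a set of types in a vocabulary of size at most $\LS(\K)$, where $T$ says that $<$ linearly orders a predicate $Q$. Suppose that for each $\kappa < H_1$ some model of $T$ omitting $\Gamma$ has $|Q| \ge \kappa$. Then every linear order embeds in $(Q,<)$ in some model of $T$ omitting $\Gamma$.
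\end{enumerate}
\end{fact}

\begin{lemma}\label{tame}
Let $H_1 \le \mu < \lambda$. There is $\chi \in [\LS(\K), H_1)$ with the following property. If $M \in \K_\mu$ is saturated, $\ba, \bb$ are finite, and $\ba \equiv_A \bb$ for all $A \le M$ of size $\chi$, then $\ba \equiv_M \bb$.
\end{lemma}
\begin{proof}
Call a \emph{pattern} a pair $\bar\rho(\bs, \bt)$, $\bar\sigma(\bs, \bt)$ of finite tuples of terms, of equal length, in variables $s_1, \ldots, s_n, t_1, \ldots, t_m$. For an infinite linear order $J$, put
\[ J^\circ := J + \{s_1\} + J + \cdots + \{s_n\} + J, \qquad J^\bullet := J^\circ + \{t_1 < \cdots < t_m\}. \]
The pattern \emph{holds on $J$} if the tuples $\bar\rho(\bs, \bt)$ and $\bar\sigma(\bs, \bt)$ of $\EM(J^\bullet)$ have the same type over $\EM(J^\circ)$. This passes to infinite suborders of $J$.

A pattern that holds on every infinite cardinal below $H_1$ holds on every $J$. Indeed, it holds on $J$ exactly when there are $N \in \K$ and $\K$-embeddings $f, g : \EM(J^\bullet) \to N$ that agree on $\EM(J^\circ)$ and satisfy $f(\bar\rho(\bs, \bt)) = g(\bar\sigma(\bs, \bt))$. Such configurations, with $Q$ naming $J$, are described by a theory and omitted types in a vocabulary of size $\LS(\K)$. For the EM model, prescribe the quantifier-free types of increasing tuples from $J^\bullet$ and omit the type of an element not generated by $J^\bullet$. For $f$ and $g$, use Fact \ref{morley}(\ref{pres}) once each, with disjoint sets of new symbols. The remaining conditions are first-order. So Fact \ref{morley}(\ref{omit}) applies.

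There are at most $\LS(\K)$ patterns, and $\cf(H_1) > \LS(\K)$. Hence there is $\chi \in [\LS(\K), H_1)$ such that every pattern that holds on $\chi$ holds on every $J$.

Let $I$ be an order of size $\mu$ in which every open interval and ray contains a copy of $\mu$. To get one, start with $\mu$, insert a copy of $\mu$ immediately below each point, and repeat $\omega$ times. By Corollary \ref{sat-class} and Fact \ref{basic}(\ref{b-sat}), we may take $M = \EM(I)$. By Lemma \ref{cut}, we may take $\ba = \bar\rho(\bs, \bt)$ and $\bb = \bar\sigma(\bs, \bt)$ in $\EM(I + \omega)$, with $\bs$ in $I$ and $\bt$ above $I$. The order $\chi^\circ$ embeds in $I$ over $\bs$, so by assumption this pattern holds on $\chi$. It therefore holds on $I$. Since $I$ embeds in $I^\circ$ over $\bs$, we conclude that $\ba \equiv_M \bb$.
\end{proof}

It remains to prove Theorem \ref{main}(\ref{main-3}).

\begin{theorem}
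If $H_1 \le \mu < \lambda$, the saturated models of size $\mu$ carry a type-full good $\mu$-frame.
\end{theorem}
\begin{proof}
By Corollary \ref{sat-class}(3), these are the models of size $\mu$ in an AEC with L\"owenheim--Skolem number $\mu$, namely the class of their directed unions \cite[\S II.1]{shbook}. By Corollary \ref{sat-class}(2), the class is nonempty and has the same types as $\K_\mu$, and it inherits amalgamation, joint embedding, no maximal models and stability.

Fix $\chi$ as in Lemma \ref{tame}, so that $\chi^+ \le \mu < \lambda$. Below, ``split'' means ``$\chi$-split'', the letters $M, N$ denote saturated models of size $\mu$, and $A, B$ denote models of size $\chi$. For $M \le N$, declare that $p \in \gS(N)$ \emph{does not fork over $M$} if it does not split over some $A \le M$. Invariance and monotonicity are immediate.

\medskip\noindent\underline{Uniqueness.} We prove a little more:
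\begin{itemize}
\item[$(*)$] Let $A \le B \le N$ with $B$ universal over $A$. If $\gtp(a/N)$ and $\gtp(a'/N)$ do not split over $A$ and agree on $B$, they are equal.
\end{itemize}
Given $\bc$ in $N$ of length $\chi$, choose $\bd$ in $B$ with $\bd \equiv_A \bc$. Then $a\bc \equiv a\bd \equiv a'\bd \equiv a'\bc$, so Lemma \ref{tame} gives $(*)$. Now suppose that two types over $N$ agree on $M$ and do not fork over $M$. One $A \le M$ witnesses nonforking for both, and Fact \ref{basic}(\ref{b-hom}) provides $B \le M$ universal over $A$. By $(*)$ the types are equal.

\medskip\noindent\underline{Extension.} Let $p \in \gS(M)$ and $M \le N$. By Fact \ref{ns}, $p$ does not split over some $A \le M$. Take $B \le M$ universal over $A$ and an isomorphism $f : M \cong_B N$. Then $f(p) \in \gS(N)$ does not split over $A$ and agrees with $p$ on $B$. By $(*)$ applied in $M$, it extends $p$. It is nonalgebraic if $p$ is.

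\medskip\noindent\underline{Transitivity.} Let $q \in \gS(N)$ be the nonforking extension of $p \rest M$. Uniqueness over $M$ gives $q \rest M' = p \rest M'$, and then uniqueness over $M'$ gives $q = p$.

\medskip\noindent\underline{Local character.} We may assume that $\delta$ is regular. If $\delta > \chi$, use Fact \ref{ns}. Suppose that $\delta \le \chi$ and $p$ forks over every $M_i$ with $i < \delta$. Using Fact \ref{basic}(\ref{b-hom}), choose by induction a universal chain $\seq{A_i : i < \delta}$ in $\K_\chi$ and sets $X_i \subseteq M_\delta$ of size at most $\chi$ such that:
\begin{enumerate}
\item $A_i \le M_i$, and $X_j \cap M_i \subseteq A_i$ for all $j < i$;
\item $X_i$ contains sequences witnessing that $p$ splits over $A_i$.
\end{enumerate}
Then $A := \bigcup_i A_i$ contains every $X_i$, so $p \rest A$ splits over every $A_i$. This contradicts Lemma \ref{local}.

\medskip\noindent\underline{Continuity.} If $p$ were realized in $M_\delta$, some $p \rest M_i$ would be algebraic. So $p$ is nonalgebraic, and local character and transitivity apply.

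\medskip\noindent\underline{Symmetry.} Let $a \in M_1 \setminus M$, and suppose that $\gtp(b/M_1)$ does not fork over $M$. Choose $N \ge M$ containing $b$, and let $a'$ realize the nonforking extension of $\gtp(a/M)$ to $N$. Consider any $A \le M$ large enough that neither $\gtp(b/M_1)$ nor $\gtp(a'/N)$ splits over it. Lemma \ref{coheir}, applied to the extensions $M$ and $M_1$ of $A$, gives $b' \in M$ with $b' \equiv_{A \cup \{a\}} b$. Then
\[ ab \equiv_A ab' \equiv_A a'b' \equiv_A a'b. \]
The second step holds because $a \equiv_M a'$, and the third because $\gtp(a'/N)$ does not split over $A$. Every submodel of $M$ of size $\chi$ lies in such an $A$, so $ab \equiv_M a'b$ by Lemma \ref{tame}. Take $f \in \Aut_M(\C)$ with $f(a'b) = ab$. Then $M_2 := f[N]$ contains $b$, and $\gtp(a/M_2)$ is nonalgebraic and does not fork over $M$.
\end{proof}

\begin{thebibliography}{BGKV16}

\bibitem[Bal09]{baldwin} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

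\bibitem[Bea25]{beard} J. Beard, \emph{Long limit models are isomorphic assuming a splitting-like relation}, arXiv:2511.18665.

\bibitem[BM25]{bm} J. Beard and M. Mazari-Armida, \emph{On the spectrum of limit models}, arXiv:2503.11605.

\bibitem[BGKV16]{bgkv} W. Boney, R. Grossberg, A. Kolesnikov, and S. Vasey, \emph{Canonical forking in AECs}, Ann. Pure Appl. Logic 167 (2016).

\bibitem[BGVV17]{bgvv} W. Boney, R. Grossberg, M. M. VanDieren, and S. Vasey, \emph{Superstability from categoricity in abstract elementary classes}, Ann. Pure Appl. Logic 168 (2017); arXiv:1609.07101.

\bibitem[BV17]{bv} W. Boney and S. Vasey, \emph{Chains of saturated models in AECs}, Arch. Math. Logic 56 (2017).

\bibitem[GVV16]{gvv} R. Grossberg, M. M. VanDieren, and A. Villaveces, \emph{Uniqueness of limit models in classes with amalgamation}, Math. Log. Q. 62 (2016); arXiv:1507.02118.

\bibitem[Har75]{harnik} V. Harnik, \emph{On the existence of saturated models of stable theories}, Proc. Amer. Math. Soc. 52 (1975).

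\bibitem[Mor65]{morley} M. Morley, \emph{Omitting classes of elements}, in: The Theory of Models, North-Holland, 1965.

\bibitem[Ope26]{oai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[She99]{sh394} S. Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic 98 (1999); arXiv:math/9809197.

\bibitem[She09]{shbook} S. Shelah, \emph{Classification Theory for Abstract Elementary Classes}, Studies in Logic 18, College Publications, 2009.

\bibitem[SV99]{shvi} S. Shelah and A. Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic 97 (1999); arXiv:math/9707227.

\bibitem[Van06]{van06} M. M. VanDieren, \emph{Categoricity in abstract elementary classes with no maximal models}, Ann. Pure Appl. Logic 141 (2006); arXiv:math/0510579.

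\bibitem[Van16a]{van-sym} M. M. VanDieren, \emph{Superstability and symmetry}, Ann. Pure Appl. Logic 167 (2016); arXiv:1507.01990.

\bibitem[Van16b]{van-sat} M. M. VanDieren, \emph{Symmetry and the union of saturated models in superstable abstract elementary classes}, Ann. Pure Appl. Logic 167 (2016); arXiv:1512.01786.

\bibitem[VV15]{vv15} M. M. VanDieren and S. Vasey, \emph{On the structure of categorical abstract elementary classes with amalgamation}, arXiv:1509.01488.

\bibitem[VV17]{vv17} M. M. VanDieren and S. Vasey, \emph{Symmetry in abstract elementary classes with amalgamation}, Arch. Math. Logic 56 (2017); arXiv:1508.03252.

\bibitem[Vas16]{vas16} S. Vasey, \emph{Forking and superstability in tame AECs}, J. Symb. Log. 81 (2016).

\bibitem[Vas17]{vas17} S. Vasey, \emph{Saturation and solvability in abstract elementary classes with amalgamation}, Arch. Math. Logic 56 (2017); arXiv:1604.07743.

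\bibitem[Vas19]{vas19} S. Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. 25 (2019); arXiv:1805.04068.

\end{thebibliography}

\end{document}
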